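# Thickness and bends: a short proof by lexicographic sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durocher and Mondal proved that every $n$-vertex graph of thickness $t\ge3$ can be drawn on $t$ planar layers with $O(\sqrt2^{\,t}n^{1-1/\beta})$ bends per edge, where $\beta=2^{\lceil (t-2)/2\rceil}$. We give a short, self-contained proof of the stronger bound $48\,n^{1-1/\lceil t/2\rceil}+25$. The vertices are placed by two lexicographic sorts, and the edges follow curves given by one explicit formula.

## 1. Introduction

Graphs are finite and simple, with $n\ge2$ vertices. The *thickness* of a graph is the least number of planar subgraphs whose union is the graph. A *drawing on $t$ layers* maps the vertices to distinct points and the edges to polygonal chains. It also partitions the edges into $t$ classes, so that two chains of one class meet only at a common endpoint.

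### Previous results

A planar graph can be drawn at prescribed vertex locations with $O(n)$ bends per edge (Pach and Wenger [10]), and in fact with $3n+O(1)$ (Badent, Di Giacomo and Liotta [1]; Gordon [7]). These bounds therefore hold for every thickness. For thickness two, two bends per edge suffice [4, 6].

The main theorem of Durocher and Mondal is the first sublinear worst-case bound for each fixed $t\ge3$.

> **Theorem** (Durocher and Mondal [5]). Every $n$-vertex graph of thickness $t\ge3$ has a drawing on $t$ layers with $O(\sqrt2^{\,t}\,n^{1-1/\beta})$ bends per edge, where $\beta=2^{\lceil (t-2)/2\rceil}$.

Mondal [9] later gave a concise reanalysis of the same algorithm and extended it to coloured graphs. For $t=o(\log\log n)$ he obtained $O(n^{1-1/(2\beta)})$, which removes the factor $\sqrt2^{\,t}$ but has a larger exponent. These are the only proofs of sublinear worst-case bounds that I know. For $t$ uniformly *random* planar graphs, Gordon [7] had obtained $O(n^{1-1/t})$ bends with high probability.

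### What is new

**Theorem 1.** *Let $G_1,\dots,G_t$ be planar graphs on the same set $V$ of $n$ vertices, and let $d=\lceil t/2\rceil$. There is a placement of $V$ at distinct points of the plane on which every $G_i$ has a plane polyline drawing with at most*
$$48\,n^{1-1/d}+25$$
*bends per edge. In particular, every $n$-vertex graph of thickness $t$ has a drawing on $t$ layers within this bound.*

Since $\beta=2^{d-1}\ge d$, this implies the Durocher–Mondal theorem for all $n$ and $t\ge3$. The constant is absolute, the exponent is strictly smaller for every $t\ge5$, and the bound is sublinear whenever $t=o(\log n)$.

The proof is simpler than those in [5, 9] in two ways.

1. **Sorting replaces monotone subsequences.** The earlier proofs iterate the Erdős–Szekeres theorem to partition $V$ into sets that are monotone in several orders at once. We need only that each prefix of each order occupy few intervals. One lexicographic sort achieves this.
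2. **A formula replaces incremental routing.** The earlier proofs build an "uphill" drawing of an auxiliary path and then route the graph's edges around it. We write down all the curves at once and check planarity by comparing their heights. There are no dummy vertices, no overlaps to remove, and no cases depending on $t$.

I keep the general plan of the earlier work. Routing from the vertices to the two sides of the point set, and joining the routes there as in a book embedding, appears in [5, 7]. Serving half of the layers with each coordinate axis is from [5], following [2, 6].

Section 2 is the complete proof, and it uses only basic plane topology. Section 3 is not needed for Theorem 1. It shows that the method also improves the other general bound of [5], namely $2.25n+O(1)$.

## 2. Proof of Theorem 1

A *prefix* of a linear order is an initial segment, possibly empty. An *interval* is a set of consecutive integers. Write $[n]=\{1,\dots,n\}$.

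### 2.1. Each planar graph gives an order

A *spine layout* of a graph consists of:

- a vertical line, called the *spine*;
- pairwise disjoint segments $I_v$ of the spine, one for each vertex $v$;
- pairwise disjoint simple curves, one for each edge.

The curve for $uv$ runs from a point of $I_u$ to a point of $I_v$. It meets the spine in at most two other points. These points lie outside all the segments, and the curve crosses the spine at each of them. The *spine order* is the bottom-to-top order of the segments $I_v$.

The first lemma is standard. The idea of walking around a spanning tree is used in [10].

**Lemma 2.** *Every planar graph has a spine layout.*

*Proof.* By adding edges, which we delete at the end, assume that the graph is connected. Fix a plane polygonal drawing and a spanning tree $T$. The boundary $C$ of a thin neighbourhood of $T$ is a simple closed curve. It avoids $T$ and crosses every other edge twice, once near each end.

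At each vertex $v$, push a piece of $C$ inwards, within one angle between consecutive edges, until it touches $v$. This creates no crossings. Spread out the ends of the edges at $v$, in their order around $v$, along a short arc $I_v$ of $C$. Finally, apply a homeomorphism of the sphere that sends an unused point of $C$ to infinity and the rest of $C$ to a vertical line. ∎

### 2.2. One numbering serves $d$ orders

The next lemma is an elementary axis-parallel case of the existence of spanning paths with low crossing number (Chazelle and Welzl [3]). We prove it directly.

**Lemma 3.** *Given $d$ linear orders on $V$, there is a bijection $x:V\to[n]$ that maps every prefix of every one of these orders to a union of at most $3n^{1-1/d}$ intervals.*

*Proof.* Let $m=\lfloor n^{1/d}\rfloor\ge \frac12 n^{1/d}$. Cut each order into $m$ consecutive blocks of size at most $\lceil n/m\rceil$. Let $b_i(v)\in[m]$ be the index of the block containing $v$ in the $i$th order. Sort $V$ lexicographically by $(b_1(v),\dots,b_d(v))$, breaking ties arbitrarily, and let $x(v)$ be the position of $v$.

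A prefix of the $i$th order consists of a set $\{v:b_i(v)\le c\}$ and fewer than $n/m$ further vertices. For each of the $m^{i-1}$ values of $(b_1,\dots,b_{i-1})$, the vertices with that value are consecutive and sorted by $b_i$. So those among them with $b_i\le c$ occupy one interval. Counting each further vertex as its own interval gives at most
$$m^{d-1}+n/m\le 3n^{1-1/d}$$
intervals. ∎

### 2.3. Few intervals give few bends

**Lemma 4.** *Let $H$ be a graph on $V$ with a spine layout, and let $x,y:V\to[n]$ be bijections. Suppose that $x$ maps every prefix of the spine order to a union of at most $k$ intervals. Then $H$ has a plane polyline drawing with each vertex $v$ at $(x(v),y(v))$ and at most $16k+25$ bends per edge.*

*Proof.* Name each vertex by its $x$-value, so that vertex $j$ is to be drawn at $p_j=(j,y(j))$. Identify points of the spine with their heights. Call the finitely many heights where edge curves meet the spine *levels*. Rescale the layout so that all levels and all segments $I_j$ lie in $(0,1)$.

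**Tracks.** For each level $s$ and each $j=0,1,\dots,n+1$, put
$$
f_s(j)=\begin{cases}
s+n & \text{if } j\in[n] \text{ and } I_j \text{ lies below } s,\\
y(j) & \text{if } j\in[n] \text{ and } s\in I_j,\\
s & \text{otherwise.}
\end{cases}
$$
*Track $s$* is the polygonal chain through the points $(j,f_s(j))$ from left to right. It is the horizontal line at height $s$, lifted over the vertices that precede $s$ on the spine.

We have $s<y(j)<s+n$ for every level $s$ and vertex $j$. Hence, for fixed $j$, the value $f_s(j)$ increases strictly with $s$, except that it stays equal to $y(j)$ while $s\in I_j$. Two tracks therefore have the same vertical order at every integer abscissa, with at most one tie. Since tracks are linear between these abscissae, we obtain:

> (∗) Track $s$ runs from $(0,s)$ to $(n+1,s)$, and contains $p_j$ exactly when $s\in I_j$. Distinct tracks $s,s'$ are disjoint unless $s,s'\in I_j$ for some $j$, in which case they meet only at $p_j$.

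The vertices $j$ with $I_j$ below $s$ form a prefix, so they fill at most $k$ intervals. On these intervals $f_s=s+n$. At every other integer, with at most one exception, $f_s=s$. Thus at most $2k+2$ segments of the track are not horizontal. Every bend is an end of such a segment, so each track has at most $4k+4$ bends.

**Wedges.** The spine cuts each edge curve into at most three arcs, lying alternately on its left and right. For a left arc with ends $a<b$, draw the two-segment *wedge*
$$(0,a),\quad \Big(-\frac{b-a}{2},\ \frac{a+b}{2}\Big),\quad (0,b).$$
For a right arc, draw the mirror image, joining $(n+1,a)$ to $(n+1,b)$ on the right of the tracks.

Two arcs on the same side of the spine are disjoint, so their ranges $[a,b]$ are disjoint or strictly nested. As all wedge segments have slope $\pm1$, the wedges are pairwise disjoint. A wedge meets the tracks only at its two ends.

**Edges.** Suppose the curve of an edge $uv$ meets the spine successively at levels $s_0,\dots,s_r$, where $s_0\in I_u$, $s_r\in I_v$ and $r\le3$. Start at $p_u$ and follow track $s_0$ to the wedge of the first arc. Traverse the wedges of the arcs in order, passing from the $i$th wedge to the next along the whole of track $s_i$. After the last wedge, follow track $s_r$ to $p_v$.

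Each track and each wedge is used only once in the whole drawing. By (∗), the resulting chains are simple, contain no vertex other than their ends, and meet only at common ends. Each uses at most four tracks and three wedges. A wedge contributes at most three bends, counting its ends. The total is at most $4(4k+4)+9=16k+25$. ∎

### 2.4. Conclusion of the proof

If $t$ is odd, add an edgeless graph, so that there are $2d$ graphs. Give each a spine layout by Lemma 2. Apply Lemma 3 to the spine orders of $G_1,\dots,G_d$ to obtain $x$, and to those of $G_{d+1},\dots,G_{2d}$ to obtain $y$. Place each vertex $v$ at $(x(v),y(v))$.

Draw the first $d$ graphs by Lemma 4 with $k=3n^{1-1/d}$. Draw the other $d$ by the same lemma with the axes exchanged. Every edge has at most $48n^{1-1/d}+25$ bends.

For a graph of thickness $t$, apply this to a partition of its edges into $t$ spanning planar subgraphs. ∎

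## 3. A supplement: the linear bound

Durocher and Mondal [5] also prove the bound $2.25n+O(1)$, which is the relevant one when $t$ is large. A random numbering and zigzag tracks improve it.

**Theorem 5.** *Every $n$-vertex graph of thickness $t$ has a drawing on $t$ layers with at most $2n+12\sqrt{n\ln n}+37$ bends per edge.*

We use McDiarmid's inequality [8]. If $X$ is a function of $n$ independent random variables, and changing one variable changes $X$ by at most $c$, then
$$\Pr(X\ge \mathbb EX+\lambda)\le e^{-2\lambda^2/(nc^2)}\qquad\text{for all }\lambda>0.$$

*Proof.* Every graph is a union of at most $n$ stars, so $t\le n$. Fix spine layouts of the $t$ layers. Their spine orders have at most $n(n-1)$ nonempty proper prefixes in total.

**Numbering.** Number the vertices $1,\dots,n$ uniformly at random. For a prefix $P$, let $X_P$ count the indices $j<n$ such that exactly one of $j,j+1$ lies in $P$. Put $a=n/2+3\sqrt{n\ln n}$.

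The indicator string of $P$ is distributed as $n$ independent bits of mean $q=|P|/n$, conditioned on having sum $|P|$. This is the most likely sum, so the condition has probability at least $1/(n+1)$. For independent bits, the number of unequal adjacent pairs has mean $2q(1-q)(n-1)\le n/2$, and changing one bit changes it by at most $2$. Hence
$$\Pr(X_P\ge a)\le (n+1)\,n^{-9/2}.$$
Since $n(n-1)(n+1)n^{-9/2}<1$, some numbering has $X_P\le a$ for all prefixes. Fix it, and place vertex $j$ at $p_j=(j,0)$.

**Tracks.** Consider one layer, with levels in $(0,1)$ as before. Let $A_s$ be the union of the cells $[j-\frac12,j+\frac12]$ with $I_j$ below $s$, and let $B_s$ be the union of those with $I_j$ above $s$. For $z=0,\frac12,1,\dots,n+1$, put
$$
g_s(z)=s+2\operatorname{dist}(z,\mathbb R\setminus A_s)-2\operatorname{dist}(z,\mathbb R\setminus B_s),
$$
except that $g_s(j)=0$ if $s\in I_j$. Track $s$ is now the chain through the points $(z,g_s(z))$.

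As $s$ increases, $A_s$ grows and $B_s$ shrinks, so the displayed expression increases strictly. At a vertex $j$ it is positive when $I_j$ is below $s$, and negative when $I_j$ is above $s$. Thus (∗) holds again.

The track has one peak over each component of $A_s$ and one valley over each component of $B_s$. It does not bend where two such components abut, because the slopes agree. It has at most five other bends: at $\frac12$ and $n+\frac12$, and at $j-\frac12$, $j$ and $j+\frac12$ if $s\in I_j$.

The prefix below $s$ and its complement together form at most $a+1$ maximal intervals. Removing the vertex $j$ with $s\in I_j$, if there is one, adds at most one more. So there are at most $a+2$ components, and the track has at most $a+7$ bends.

Draw the wedges and edges exactly as in Lemma 4. Each edge has at most $4(a+7)+9=2n+12\sqrt{n\ln n}+37$ bends. ∎

## References

1. M. Badent, E. Di Giacomo and G. Liotta. Drawing colored graphs on colored points. *Theoret. Comput. Sci.* 408 (2008), 129–142.
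2. P. Brass, E. Cenek, C. A. Duncan, A. Efrat, C. Erten, D. Ismailescu, S. G. Kobourov, A. Lubiw and J. S. B. Mitchell. On simultaneous planar graph embeddings. *Comput. Geom.* 36 (2007), 117–130.
3. B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete Comput. Geom.* 4 (1989), 467–489.
4. E. Di Giacomo and G. Liotta. Simultaneous embedding of outerplanar graphs, paths, and cycles. *Internat. J. Comput. Geom. Appl.* 17 (2007), 139–160.
5. S. Durocher and D. Mondal. Relating graph thickness to planar layers and bend complexity. arXiv:1602.07816 (2016). Journal version: *SIAM J. Discrete Math.* 32(4) (2018).
6. C. Erten and S. G. Kobourov. Simultaneous embedding of planar graphs with few bends. *J. Graph Algorithms Appl.* 9 (2005), 347–364.
7. T. Gordon. Simultaneous embeddings with vertices mapping to pre-specified points. *Proc. COCOON 2012*, LNCS 7434, 299–310. arXiv:1206.0514.
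8. C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.
9. D. Mondal. Simultaneous embedding of colored graphs. arXiv:2101.06596 (2021).
10. J. Pach and R. Wenger. Embedding planar graphs at fixed vertex locations. *Graphs Combin.* 17 (2001), 717–728.
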